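\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{nota}{Notation}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\numberwithin{equation}{section}

\begin{document}

\title[Gaps in the Bergman--Milton bound]{Gaps in the Bergman--Milton bound for inclusions and dilute composites in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which points of the Bergman--Milton arc can be approached by the orientation-averaged complex polarizability of a three-dimensional inclusion. The arc is parametrized by a depolarization factor $L\in[1/3,1]$. We prove that a point can be approached if and only if $L=1/3$, or $1/2\le L\le 2/3$, or $L=1$. The inclusions are arbitrary sets of finite measure. It follows that the Bergman--Milton bound for isotropic two-phase composites and Beran's three-point upper bound are not optimal at any sufficiently small volume fraction. For every volume fraction we also construct laminates that attain a whole subarc. The main tool is a multiscale form of the localization property of the moment tensors of small inclusions.
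\end{abstract}

\maketitle

\section{Introduction}

Let $\omega\subset\RR^3$ be a measurable set with $0<|\omega|<\infty$, which we call an inclusion, and let $\chi$ be its characteristic function. Let $k\in\CC\setminus(-\infty,0]$, $k\neq1$, be the conductivity or permittivity of $\omega$, that of the surrounding medium being $1$. A uniform applied field $e$ produces a potential $u$ with
\[
\dive\big((1+(k-1)\chi)\nabla u\big)=0\ \mbox{ in }\RR^3,\qquad \nabla u-e\in L^2(\RR^3).
\]
The polarization tensor per unit volume and its average over orientations are
\[
\MM e=\frac{k-1}{|\omega|}\int_\omega\nabla u\,dx,\qquad m=\frac13\tr\MM .
\]
For a periodic composite in which the phase $k$ has volume fraction $\theta\in(0,1)$, the same formulas on a period cell define $\MM$ and $m$, and the effective tensor is $\sigma^*=I+\theta\MM$. We regard a single inclusion as the case $\theta=0$.

In 1980 Bergman \cite{Bergman} and Milton \cite{Milton80} showed that, for non-real $k$, the value of $m$ for an isotropic composite lies in a lens bounded by two circular arcs. With $z=1/(k-1)$, one of the arcs is
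\begin{equation}\label{arc}
b_\theta(L)=\frac1z-\frac{1-\theta}{3z(z+L)},\qquad \frac{1-\theta}3\le L\le 1-\frac\theta3 .
\end{equation}
For real $k$, the same expression is Beran's upper bound \cite{Beran}, with $L$ fixed by the three-point statistics of the composite. For $\theta=0$, the lens bounds the polarizability of small particles \cite{Milton17} and limits their extinction per unit volume \cite{Miller}.

The goal of this paper is to decide whether (\ref{arc}) is optimal. Milton \cite{Milton81} found five points on it that are attained, using coated spheres, and polycrystals of coated cylinders or of layers. As $\theta\to0$ they reduce to balls, needles and plates, that is, to $L=1/3$, $1/2$ and $1$. The closest work to ours is that of Kern, Miller and Milton \cite{KMM}. They replaced the other arc of the lens by an optimal one. They also attained further points of (\ref{arc}) with hierarchical laminates, and found numerically that laminates come very close to the rest of it. To our knowledge, it has remained open whether the whole arc is attained. A study of laminates alone cannot give a negative answer, since laminates need not exhaust the effective tensors of two phases (see \cite{Bogdan} for an example with coupled fields).

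We show that the answer is negative, and for inclusions we find the attained part exactly: $b_0(L)$ is a limit of values of $m$ if and only if
\begin{equation}\label{S}
L\in\mathcal S:=\Big\{\frac13\Big\}\cup\Big[\frac12,\frac23\Big]\cup\{1\}.
\end{equation}

Our starting point is the work of Beretta, Bonnetier, Francini and Mazzucato \cite{BBFM}, which extends to elasticity the approach of Capdeboscq and Vogelius \cite{CV}. There the moment tensor of arbitrary sets of small measure is shown to be a local object, because inserting a cutoff function in the equations produces only lower order terms. Moment tensors are also viewed there as dilute limits of effective tensors, so that the lamination formulas of \cite{FM} apply to them. We use the first idea to prove that (\ref{S}) is necessary, and the second to prove that it is sufficient.

The main difficulty is that a nearly optimal inclusion may have structure on any number of scales, and these may vary from point to point. We therefore localize at a variable scale, chosen through the maximal function of $\chi$, at which every set is dilute. An extremal argument then reduces the problem to inclusions carrying an almost divergence-free matrix field with a constant null direction. This step is in the spirit of Bouchitt\'e's vanishing mass conjecture \cite{Bouchitte} and of the theorem of De Philippis and Rindler \cite{DPR}, though it uses neither. After the reduction, Plancherel's theorem excludes $2/3<L<1$. The interval $1/3<L<1/2$ is excluded by the sign of a planar Jacobian, a constraint first used for bounds by Nesi \cite{Nesi}.

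Section \ref{sec2} contains the spectral formulation and the statements. Necessity is proved in Section \ref{sec3} and transferred to composites in Section \ref{sec4}. In Section \ref{sec5} we build the attaining structures. The appendix extends the Jacobian inequality of Alessandrini and Nesi to currents that are only approximately planar.

\section{Notations, assumptions and main results}\label{sec2}

\begin{nota}
Matrices carry the Frobenius norm $|\cdot|$ and product $A:B$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2$, and $\widehat f$ for the unitary Fourier transform. For $\xi\in\RR^3$ we set $\xi'=(\xi_1,\xi_2)$, and $A'$ is the upper left $2\times2$ block of a matrix $A$. Operators on vector fields act on matrix fields column by column. Unless a dependence is indicated, $C$ is an absolute constant.
\end{nota}

Let $\Gamma$ be the orthogonal projection of $L^2$ onto gradient fields, with symbol $\xi\otimes\xi/|\xi|^2$. In the periodic case we work on the unit torus, and $\Gamma$ annihilates constants. The operator
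\[
T=\chi\Gamma\chi
\]
is selfadjoint, with $0\le T\le1$. The polarization $p=(k-1)\chi\nabla u$ satisfies $\nabla u=e-\Gamma p$, hence $(z+T)p=\chi e$. Note that $z\notin[-1,0]$. This gives the classical representation (see \cite{GP}, \cite{MiltonBook})
\[
m=\int_{[0,1]}\frac{d\mu(\lambda)}{z+\lambda},
\]
where $\mu$ is the spectral measure of $T$ at the unit vector $\chi I/\|\chi I\|$. Since $\tr\Gamma(\chi I)=\chi-\theta$, we have $\int\lambda\,d\mu=(1-\theta)/3$. Thus $d\pi=3\lambda\,d\mu/(1-\theta)$ is a probability measure on $[0,1]$, independent of $k$, and
\begin{equation}\label{rep}
m=\frac1z-\frac{1-\theta}{3z}\int\frac{d\pi(\lambda)}{z+\lambda}.
\end{equation}
For $L\in[0,1]$, we define the \emph{defect} of the inclusion or composite by
\[
\DD_L=\int(\lambda-L)^2\,d\pi(\lambda).
\]
It is a $2$-Lipschitz function of $L$. From (\ref{arc}) and (\ref{rep}),
\begin{equation}\label{identity}
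\frac{3z(z+L)^2}{1-\theta}\,\big(b_\theta(L)-m\big)=\int(L-\lambda)\,d\pi+\int\frac{(L-\lambda)^2}{z+\lambda}\,d\pi .
\end{equation}
If $k$ is not real, the right-hand side has imaginary part $-\operatorname{Im}z\int(L-\lambda)^2|z+\lambda|^{-2}d\pi$. Its fixed sign is the Bergman--Milton bound, and we obtain
\begin{equation}\label{complex}
C(k)^{-1}\DD_L\le\frac{|m-b_\theta(L)|}{1-\theta}\le C(k)\,\DD_L^{1/2}.
\end{equation}
If $k$ is real, choose $L=\int\lambda\,d\pi$. This number equals $(1-\theta+2\zeta)/3$, where $\zeta$ is the usual three-point parameter \cite{MiltonBook}. Since $z(z+\lambda)>0$, identity (\ref{identity}) gives Beran's bound with a remainder:
\begin{equation}\label{real}
m\le b_\theta(L)-C(k)^{-1}(1-\theta)\,\DD_L .
\end{equation}

\begin{teo}\label{main}
Let $L\in[1/3,1]$. The infimum of $\DD_L(\omega)$ over all inclusions $\omega\subset\RR^3$ is zero if and only if $L\in\mathcal S$. Equivalently, for any non-real $k$, the point $b_0(L)$ lies in the closure of the set of values of $m$ if and only if $L\in\mathcal S$.
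\end{teo}

The equivalence of the two statements is (\ref{complex}). For composites, we say that $b_\theta(L)$ is \emph{attained} if $(1+\theta b_\theta(L))I$ is a limit of effective tensors of periodic composites whose volume fractions tend to $\theta$.

\begin{teo}\label{comp}
{\rm(a)} Let $\Lambda$ be a compact subset of $(1/3,1/2)\cup(2/3,1)$. There are $\theta_0\in(0,1/2)$ and $\eta>0$ such that every periodic composite with $\theta<\theta_0$, isotropic or not, satisfies
\[
\DD_L\ge\eta\qquad\mbox{for all }L\in\Lambda .
\]

{\rm(b)} If $0<\theta\le 2/3$ and
\begin{equation}\label{range}
\frac{2-\theta}4\le L\le\min\Big\{\frac{2-\theta}3,\,1-\theta\Big\},
\end{equation}
then $b_\theta(L)$ is attained, for all $k$ at once, by an isotropic hierarchical laminate.
\end{teo}

By (a) and (\ref{complex}), for $\theta<\theta_0$ and non-real $k$, all composites stay at a positive distance from the part $b_\theta(\Lambda)$ of the Bergman--Milton arc. By (a) and (\ref{real}), Beran's bound can be lowered by a fixed amount when $\theta<\theta_0$ and $(1-\theta+2\zeta)/3\in\Lambda$.

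\section{Proof of necessity in Theorem \ref{main}}\label{sec3}

Throughout this section $L\in[1/3,1]$ is fixed and $c=3L-1$.

\subsection{Preliminary estimates}

To an inclusion $\omega$ we associate the real symmetric matrices
\[
G=\Gamma(\chi I),\qquad J=(L-T)\chi I=\chi(LI-G),\qquad j(\omega)=\frac1{|\omega|}\int J\,dx .
\]
Since $\widehat G=\widehat\chi\,\xi\otimes\xi/|\xi|^2$, we have $\tr G=\chi$ and $\|G\|^2=|\omega|$. Moreover $\tr J=c\chi$, $\|J\|^2\le3|\omega|$ and $|j(\omega)|^2\le3$. By the spectral theorem,
\begin{equation}\label{defect}
|\omega|\,\DD_L(\omega)=\langle TJ,J\rangle=\|\Gamma J\|^2 .
\end{equation}
So the defect measures how far $J$ is from being divergence free. For $e\in\RR^3$, the field $Ge$ is a gradient, and therefore
\begin{equation}\label{energy}
\|Je\|^2=\int Je\cdot(Le-Ge)\,dx=L\,|\omega|\;j(\omega)e\cdot e-\langle\Gamma Je,Ge\rangle .
\end{equation}
Both $\DD_L(\omega)$ and $j(\omega)$ are invariant under dilations. A rotation of $\omega$ preserves the first and conjugates the second.

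Let $0<\delta<1$, and let $U$ be the union of all open balls $B$ with $|\omega\cap B|>\delta|B|$. By the Hardy--Littlewood maximal inequality,
\begin{equation}\label{U}
|U|\le C|\omega|/\delta .
\end{equation}
After removing a null set, $\omega\subset U$. For $x\in U$ put
\[
d(x)=\dist(x,\RR^3\setminus U),\qquad B_x=B(x,d(x)/2).
\]
The ball $B(x,2d(x))$ is not contained in $U$, so
\begin{equation}\label{dilute}
|\omega\cap B(x,2d(x))|\le C\delta\,d(x)^3 .
\end{equation}
If $y\in B_x$, then $d(x)/2<d(y)<3d(x)/2$ and $x\in B(y,d(y))$. Fubini's theorem and (\ref{dilute}) at $y$ therefore give
\begin{equation}\label{average}
\int_\omega\frac1{|B_x|}\int_{B_x}g(y)\,dy\,dx\le C\delta\int_{\RR^3}g\,dy\qquad\mbox{for }g\ge0 .
\end{equation}

\subsection{Localization of the polarization}

We cut $\omega$ into overlapping pieces of size comparable to $\rho d$, where $0<\rho\le1/10$. Set
\[
S_x=B(x,\rho d(x)),\qquad \omega_y=\{x\in\omega:\ y\in S_x\},\qquad d\nu(y)=\frac{dy}{|S_y|}\quad\mbox{on }U .
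\]
Let $\chi_y$, $T_y$ and $J_y$ be the objects associated with $\omega_y$. As $d$ is $1$-Lipschitz,
\begin{equation}\label{partition}
\nu(S_x)=1+O(\rho),\qquad \nu(S_x\triangle S_{\tilde x})\le\frac{C|x-\tilde x|}{\rho\,d(x)}\quad\mbox{for }\tilde x\in B_x .
\end{equation}
The next lemma is our version of the cutoff argument of \cite{CV}, \cite{BBFM}.

\begin{lm}\label{commutator}
Let $\kappa=\rho^{-1/2}\delta^{1/6}$. For every field $f\in L^2$ vanishing outside $\omega$,
\[
\int_U\|T_yf-\chi_yTf\|^2\,d\nu(y)\le C\kappa^2\|f\|^2 .
\]
\end{lm}

\begin{proof}
Let $\Phi(x)\in L^2(\nu)$ be the characteristic function of $S_x$, so that $\Phi(x)(y)=\chi_y(x)$ for $x\in\omega$. It suffices to bound the $L^2(\nu)$-valued commutator $\Gamma(\Phi f)-\Phi\Gamma f$ in $L^2(\omega)$ by $C\kappa\|f\|$.

For a square integrable field $g$, possibly Hilbert space valued, and $x\in\omega$, define $Fg(x)=\Gamma(g1_{\RR^3\setminus B_x})(x)$. The field $\Gamma(g1_{\RR^3\setminus B_x})=\Gamma g-\Gamma(g1_{B_x})$ is harmonic in $B_x$, and $\Gamma$ has norm one. By the mean value property,
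\[
|Fg(x)|^2\le\frac2{|B_x|}\int_{B_x}\big(|\Gamma g|^2+|g|^2\big).
\]
Hence $\|Fg\|_{L^2(\omega)}\le C\delta^{1/2}\|g\|$ by (\ref{average}).

The operator $\Gamma-\frac13I$ is a principal value convolution with a kernel $K$ satisfying $|K(x)|\le C|x|^{-3}$. So at almost every $x\in\omega$ the commutator equals
\[
F(\Phi f)(x)-\Phi(x)Ff(x)+\int_{B_x}\big(\Phi(\tilde x)-\Phi(x)\big)K(x-\tilde x)f(\tilde x)\,d\tilde x .
\]
The first two terms have norm at most $C\delta^{1/2}\|f\|$, since $\Phi$ is bounded. By (\ref{partition}), the third is bounded pointwise by
\[
C\rho^{-1/2}\int_{\omega\cap B_x}d(x)^{-1/2}|x-\tilde x|^{-5/2}|f(\tilde x)|\,d\tilde x .
\]
For any measurable set $V$ we have $\int_V|x|^{-5/2}dx\le C|V|^{1/6}$. Consider the kernel $d(x)^{-1/2}|x-\tilde x|^{-5/2}1_{B_x}(\tilde x)$. By (\ref{dilute}) and the comparability of $d(x)$ and $d(\tilde x)$, its integral over $\omega$ in either variable is at most $C\delta^{1/6}$. Schur's test completes the proof.
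\end{proof}

We shall test $J$ against the field generated by the larger set $U$,
\[
W=\Gamma(1_UI).
\]
It satisfies $\|W\|^2=|U|$, and in $U$ it is harmonic and has trace $1$.

\begin{lm}\label{pieces}
Let $|\omega|=1$, $\ep=\DD_L(\omega)^{1/2}$ and $dP(y)=|\omega_y|\,d\nu(y)$. Then $P(U)=1+O(\rho)$, $\int|W|^2dP\le C$, and
\begin{align}
\int\DD_L(\omega_y)\,dP&\le C(\kappa+\ep),\label{p1}\\
\Big|\int j(\omega_y)\,dP-j(\omega)\Big|&\le C(\kappa+\rho),\label{p2}\\
\Big|\int j(\omega_y)W(y)\,dP\Big|&\le C(\kappa+\rho+\ep\,\delta^{-1/2}).\label{p3}
\end{align}
\end{lm}

\begin{proof}
We have $P(U)=\int_\omega\nu(S_x)\,dx=1+O(\rho)$. Let $h(x)^2$ be the mean of $|W|^2$ over $B_x$. By (\ref{average}) and (\ref{U}), $\int_\omega h^2\le C\delta|U|\le C$. Interior estimates for harmonic functions give
\begin{equation}\label{osc}
|W(x)|\le h(x),\qquad |W(y)-W(x)|\le C\rho\,h(x)\quad\mbox{for }y\in S_x .
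\end{equation}
Thus $\int|W|^2dP=\int_\omega\int_{S_x}|W|^2\,d\nu\,dx\le C$.

Lemma \ref{commutator} with $f=\chi I$ yields
\begin{equation}\label{Jy}
\int\|J_y-\chi_yJ\|^2\,d\nu\le C\kappa^2 .
\end{equation}
Write $T_yJ_y=T_y(J_y-\chi_yJ)+(T_yJ-\chi_yTJ)+\chi_yTJ$. Using (\ref{Jy}), Lemma \ref{commutator} with $f=J$, and $\|TJ\|\le\|\Gamma J\|=\ep$, we find $\int\|T_yJ_y\|^2d\nu\le C(\kappa+\ep)^2$. Since $\int\|J_y\|^2d\nu\le3P(U)$, inequality (\ref{p1}) follows from (\ref{defect}).

By (\ref{Jy}) and the Cauchy--Schwarz inequality, every matrix function $X\in L^2(P)$ satisfies
\[
\Big|\int j(\omega_y)X(y)\,dP-\int_\omega J(x)\int_{S_x}X\,d\nu\,dx\Big|\le C\kappa\|X\|_{L^2(P)} .
\]
The choice $X=I$ gives (\ref{p2}). For $X=W$, the inner integral is $W(x)+O(\rho h(x))$ by (\ref{partition}) and (\ref{osc}). Finally, $J$ is symmetric and the columns of $W$ are gradients, so
\[
\Big|\int JW\,dx\Big|=\Big|\int(\Gamma J)^TW\,dx\Big|\le\ep\,|U|^{1/2}\le C\ep\,\delta^{-1/2}.
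\]
This proves (\ref{p3}).
\end{proof}

\subsection{Reduction to horizontal currents}

\begin{prop}\label{reduction}
If $\inf_\omega\DD_L(\omega)=0$, there are inclusions $\omega_n$ with
\[
|\omega_n|=1,\qquad \DD_L(\omega_n)\to0,\qquad j(\omega_n)e_3\to0 .
\]
\end{prop}

\begin{proof}
Consider the set of all limits of $j(\omega_n)$ along sequences with $\DD_L(\omega_n)\to0$. It is nonempty and bounded, and it is closed by a diagonal argument. Let $j_*$ be an element of largest norm, and let $\omega_n$ be a corresponding sequence with $|\omega_n|=1$. It is enough to show that $j_*$ is singular, since we may then rotate the sets.

By maximality and compactness, for each $\alpha>0$ there is $\alpha'>0$ such that every inclusion $\tilde\omega$ with $\DD_L(\tilde\omega)\le\alpha'$ has $|j(\tilde\omega)|^2\le|j_*|^2+\alpha$. Hence all inclusions satisfy
\begin{equation}\label{maximal}
|j(\tilde\omega)|^2\le|j_*|^2+\alpha+3\DD_L(\tilde\omega)/\alpha' .
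\end{equation}
For large $n$, apply Lemma \ref{pieces} to $\omega_n$ with $\delta=\DD_L(\omega_n)^{1/2}+1/n$ and $\rho=\delta^{1/6}$. Then $\rho$, $\kappa=\delta^{1/12}$ and $\ep\delta^{-1/2}$ all tend to zero. We omit the index $n$ from $P$, $W$ and $\omega_y$.

By (\ref{maximal}) and (\ref{p1}), $\limsup\int|j(\omega_y)|^2dP\le|j_*|^2$. By (\ref{p2}), $\int j(\omega_y)\,dP\to j_*$. Since $P(U)\to1$, expanding the square gives
\[
\int|j(\omega_y)-j_*|^2\,dP\to0 .
\]
As $W$ is bounded in $L^2(P)$, we deduce from (\ref{p3}) that $j_*\int W\,dP\to0$. But $\tr\int W\,dP=P(U)\to1$, so $j_*$ is not invertible.
\end{proof}

\subsection{End of the proof of necessity}

Assume that $\inf_\omega\DD_L(\omega)=0$. Let $\omega_n$ be given by Proposition \ref{reduction}, with associated fields $\chi_n$, $G_n$, $J_n$. By (\ref{defect}), $\|\Gamma J_n\|\to0$. Using (\ref{energy}) with $e=e_3$, and then summing it over $e_1,e_2,e_3$, we get
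\[
\|J_ne_3\|\to0,\qquad \|J_n\|^2\to Lc .
\]
Since $J_n$ is symmetric with trace $c\chi_n$, it follows that
\begin{equation}\label{moments}
\|J_n'\|^2\to Lc,\qquad \|\tr J_n'\|^2\to c^2 .
\end{equation}

{\bf The interval $2/3<L<1$.} For a $2\times2$ matrix put $\dev A=A-\frac12(\tr A)I$. By (\ref{moments}),
\[
\|\dev J_n'\|^2\to Lc-\frac{c^2}2=\frac c2\,(1-L).
\]
On the other hand $\dev J_n'=-\chi_n\dev G_n'$, so Plancherel's theorem gives
\[
\|\dev J_n'\|^2\le\frac12\int\frac{|\xi'|^4}{|\xi|^4}|\widehat\chi_n|^2d\xi
\le\frac12\int\Big(1-\frac{\xi_3^2}{|\xi|^2}\Big)|\widehat\chi_n|^2d\xi
=\frac12\big(1-L+j(\omega_n)_{33}\big).
\]
In the limit, $(c-1)(1-L)\le0$. Hence $L\le2/3$ or $L=1$.

{\bf The interval $1/3<L<1/2$.} We apply Theorem \ref{jacobian} of the appendix to $\omega_n$, taking for $G$ the first two columns of $G_n$ and for $Z$ the first two columns of $J_n-\Gamma J_n$. Both are bounded in $L^2$. In the notation of that theorem $\chi_nE=J_n'$ and, by the symmetry of $J_n$,
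\[
\|\chi_nE-Z'\|\le\|\Gamma J_n\|\to0,\qquad \|Z_3\|\le\|J_ne_3\|+\|\Gamma J_n\|\to0 .
\]
Therefore $\dist(J_n',\mathcal K)\to0$ in $L^2$, where $\mathcal K=\{A:\det A\ge0\}$. Every $2\times2$ matrix satisfies $\det A\ge-C|A|\dist(A,\mathcal K)$, and a symmetric one satisfies $2\det A=(\tr A)^2-|A|^2$. With (\ref{moments}) we obtain
\[
0\le\lim_{n\to\infty}2\int\det J_n'\,dx=c^2-Lc=(3L-1)(2L-1).
\]
Hence $L=1/3$ or $L\ge1/2$. Together the two conclusions give $L\in\mathcal S$. \qed

\section{Properties of dilute composites}\label{sec4}

\begin{lm}\label{transfer}
Let $\chi_n$ be periodic composites with volume fractions $\theta_n\to0$. There are inclusions $\omega_n$ such that $\DD_L(\omega_n)-\DD_L(\chi_n)\to0$ for every $L$.
\end{lm}

\begin{proof}
Let $z>0$, and let $\MM_n$ be the tensor of $\chi_n$, so that $0\le\MM_n\le I/z$. Consider the inclusion $\{x\in B(0,1):\chi_n(x/\ep)=1\}$. By periodic homogenization \cite{Allaire}, as $\ep\to0$ its field and current converge weakly in $L^2_{\rm loc}$ to those of a ball of conductivity $I+\theta_n\MM_n$. Inside that ball the field is the constant $(I+\theta_n\MM_n/3)^{-1}e$. The polarization is the current minus the field, so the tensor of the inclusion converges to
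\[
\MM_n(I+\theta_n\MM_n/3)^{-1}=\MM_n+O(\theta_n/z^2).
\]
A diagonal choice of $\ep$ gives inclusions $\omega_n$ with $m(\omega_n)-m(\chi_n)\to0$ for all rational $z>0$. The corresponding functions $\lambda\mapsto1/(z+\lambda)$ span a dense subspace of $C([0,1])$. By (\ref{rep}), the difference of the two measures $\pi$ tends to zero weakly$^*$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}(a)]
If the statement fails, there are composites $\chi_n$ with $\theta_n\to0$ and numbers $L_n\to L\in\Lambda$ such that $\DD_{L_n}(\chi_n)\to0$. Then $\DD_L(\chi_n)\to0$. By Lemma \ref{transfer}, $\inf_\omega\DD_L(\omega)=0$, and Section \ref{sec3} gives $L\in\mathcal S$. This is a contradiction.
\end{proof}

\begin{rem}\rm
The measure $\pi$ is also the normalized spectral measure of $\Gamma\chi\Gamma$ at $\Gamma(\chi I)$. Exchanging the phases of a composite therefore replaces $\lambda$ by $1-\lambda$, and Theorem \ref{comp} remains true with $(\theta,L)$ replaced by $(1-\theta,1-L)$. So the bounds also fail to be optimal for $\theta$ near $1$, and a nondegenerate subarc is attained for every $\theta\in(0,1)$. We do not determine the whole attained set at a fixed $\theta>0$, nor the optimal bound inside the gaps.
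\end{rem}

\section{The case of thin perforated plates}\label{sec5}

The structures below use the same elementary operations as those of \cite{Milton81} and \cite{KMM}. We recall the formula for sequential laminates (\cite{Tartar}; see also \cite{FM}, \cite{Allaire}). Take a core $\operatorname{diag}(A_i)$ in proportion $f$, a matrix $\operatorname{diag}(B_i)$, and weights $w_i\ge0$ with $w_1+w_2+w_3=1$. There is a laminate with layers normal to the axes, whose geometry depends only on $f$ and $w$, and whose effective tensor $\operatorname{diag}(\sigma_i)$ is given by
\begin{equation}\label{lam}
\frac f{\sigma_i-B_i}=\frac1{A_i-B_i}+\frac{(1-f)\,w_i}{B_i}.
\end{equation}
By reiterated homogenization, any hierarchy of such laminates is a limit of periodic composites that do not depend on $k$. The convergence for real $k$ extends to complex $k$ by Vitali's theorem.

\subsection{Proof of Theorem \ref{comp}(b)}

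Set
\[
c=3L-1+\theta,\qquad \phi=2(1-L/c),\qquad \vartheta=\phi c=4L-2+2\theta .
\]
The three inequalities in (\ref{range}) say that $\theta\le\vartheta$, $c\le1$ and $\phi\le1$. They also imply $c>0$ and $\phi>0$. A step below is omitted if its proportion is $0$ or $1$.

{\bf First step.} Laminate the phase $k$, in proportion $c$, with the phase $1$, using $w=(0,0,1)$. This stack of plates has
\[
\sigma_1=\sigma_2=a:=1+\frac cz,\qquad \sigma_3=1+\frac c{z+1-c}.
\]

{\bf Second step.} Perforate the stack: use it as the matrix, with the phase $1$ as core, $f=1-\phi$ and $w=(\frac12,\frac12,0)$. The phase $k$ now has volume fraction $\vartheta$, and (\ref{lam}) gives
\begin{gather*}
\sigma_1=\sigma_2=a\,\frac{\phi a+2-\phi}{(2-\phi)a+\phi}=\frac{(z+c)(z+c-L)}{z(z+L)}=1+\vartheta\,\frac{z+c/2}{z(z+L)},\\
\sigma_3=1+\frac\vartheta{z+1-c}.
\end{gather*}

{\bf Third step.} Use this material as core, with the phase $1$ as matrix, $f=\theta/\vartheta$ and $w=(0,0,1)$. The phase $k$ has volume fraction $\theta$. Since $1-c+\vartheta-\theta=L$, the effective tensor is $\operatorname{diag}(s,s,t)$, where
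\[
s=1+\theta\,\frac{z+c/2}{z(z+L)},\qquad t=1+\frac\theta{z+L}.
\]

{\bf Fourth step.} We apply Schulgasser's construction \cite{Schulgasser}. Laminate $\operatorname{diag}(s,s,t)$ with its rotated copy $\operatorname{diag}(s,t,s)$, with normal $e_1$ and proportions $1/3$ and $2/3$. The result is $\operatorname{diag}\big(s,\frac{s+2t}3,\frac{2s+t}3\big)$. Laminate this in equal parts, with normal $e_3$, with the copy in which the first two axes are exchanged. In both laminations the normal conductivities agree, so the tensors are simply averaged. The final composite is isotropic, with conductivity
\[
\frac{2s+t}3=1+\theta\,\frac{z+c/3}{z(z+L)}=1+\theta\,b_\theta(L).
\]
This proves Theorem \ref{comp}(b). \qed

\subsection{Construction of the extremal inclusions}

We complete the proof of Theorem \ref{main} by showing that $\inf_\omega\DD_L(\omega)=0$ for $L\in\mathcal S$.

For a ball, $T(\chi I)=\chi I/3$, so $\DD_{1/3}=0$. For a simple laminate, $\pi$ is the Dirac mass at $1-\theta$. Letting $\theta\to0$ and using Lemma \ref{transfer} settles $L=1$.

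Let $1/2\le L\le2/3$. We can choose $\theta_n\to0$ and $L_n\to L$ satisfying (\ref{range}). By Theorem \ref{comp}(b), and (\ref{complex}) at one non-real $k$, there are periodic composites $\chi_n$ with volume fractions tending to zero and $\DD_{L_n}(\chi_n)\to0$. Lemma \ref{transfer} then provides inclusions with $\DD_L(\omega_n)\to0$. \qed

\appendix
\section{An Alessandrini--Nesi type inequality}

We use the following theorem of Alessandrini and Nesi \cite{AN}. Let $a$ be a bounded, measurable, symmetric and uniformly positive definite $2\times2$ matrix field on the plane, periodic with respect to a square. Let $A$ be the matrix with columns $e_r+\nabla\varphi_r$, $r=1,2$, where $\varphi_r\in H^1_{\rm loc}$ is periodic and $\dive(a(e_r+\nabla\varphi_r))=0$. Then $\det A>0$ almost everywhere.

The analogous statement is false in three dimensions \cite{BMN}. Nor can we apply the theorem directly to horizontal sections, because a small vertical current may have a large vertical derivative. Instead we compare the fields with a hierarchy of planar problems, in which the correctors multiply as they do for laminates \cite{BN}. Martingale approximation under a degenerate differential constraint was used earlier by M\"uller \cite{Muller}.

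\begin{teo}\label{jacobian}
For every $\eta>0$ there is $C_\eta$ with the following property. Let $G,Z\in L^2(\RR^3;\RR^{3\times2})$, where the columns of $G$ are gradients and those of $Z$ are divergence free, and let $Z_3$ be the last row of $Z$. Let $\omega$ be an inclusion, $L\in\RR$ and $E=LI-G'$. Then, with $\mathcal K=\{A\in\RR^{2\times2}:\det A\ge0\}$,
\[
\int_\omega\dist^2(E,\mathcal K)\,dx\le\eta\big(\|G\|^2+\|Z\|^2\big)+C_\eta\big(\|\chi E-Z'\|^2+\|Z_3\|^2\big).
\]
\end{teo}

\begin{proof}
Fix $0<t<1$ and put $\sigma=t+\chi$. Fix also integers $q\ge2$, $N\ge1$, and lengths $\tau_l=\tau_0q^{-l}$.

{\bf First step: the hierarchy.} Let $Q_0=[0,\tau_0)^3$. Choose random points $x_0,\dots,x_N$ in succession as follows. Given the previous points, $x_l$ is uniform in $Q_l$, and $Q_{l+1}$ is the one of the $q^3$ equal subcubes of $Q_l$ that contains $x_l$. Then $x_N$ is uniform in $Q_0$, and $x_l,x_N\in Q_{l+1}$ for $l<N$.

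For a cube $Q$, let $\mathcal G(Q)\subset L^2(Q;\RR^2)$ be the closed subspace of fields that, on almost every horizontal section of $Q$, are gradients of periodic $H^1$ functions of two variables. These fields have mean zero. Let $\mathcal E$ be the space of square integrable random vectors
\[
\sum_{l<N}g_l(x_0,\dots,x_l),\qquad g_l(x_0,\dots,x_{l-1},\cdot)\in\mathcal G(Q_l).
\]
The summands are martingale differences, hence orthogonal. So $\mathcal E$ is closed, and its elements have expectation zero. Let $\Pi$ be the orthogonal projection onto $\mathcal E$. We claim that there is a square integrable random $2\times2$ matrix $A$ with
\begin{equation}\label{corrector}
A-I\in\mathcal E,\qquad \sigma(x_N)A\perp\mathcal E,\qquad \det A>0,
\end{equation}
the first two conditions being understood column by column.

For a cube $Q$ of generation $N$, let $\sigma_Q$ be the mean of $\sigma I$ over $Q$. For a cube $Q$ of an earlier generation, proceed recursively and let $a_Q=\sigma_{\tilde Q}$ on each child $\tilde Q$ of $Q$. Solving the planar periodic problem on each horizontal section gives $A_Q$ with $A_Q-I\in\mathcal G(Q)$ and $a_QA_Q\perp\mathcal G(Q)$. By the theorem quoted above, $\det A_Q>0$. Let $\sigma_Q$ be the mean of $a_QA_Q$ over $Q$. It is an average of planar effective tensors, so it is symmetric with eigenvalues in $[t,1+t]$. Now set
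\[
A=A_{Q_{N-1}}(x_{N-1})\cdots A_{Q_0}(x_0).
\]
Successive conditioning shows that $A$ is square integrable. Telescoping the product gives $A-I\in\mathcal E$, and clearly $\det A>0$. By downward induction on $l<N$,
\[
\EE\big[\sigma(x_N)A\,\big|\,x_0,\dots,x_l\big]=(a_{Q_l}A_{Q_l})(x_l)\,A_{Q_{l-1}}(x_{l-1})\cdots A_{Q_0}(x_0).
\]
As a function of $x_l$, this is orthogonal to $\mathcal G(Q_l)$. Thus (\ref{corrector}) holds.

{\bf Second step: comparison of energies.} Evaluate all fields at $x_N$, and put
\[
X=LI-\Pi G'-LA\in\mathcal E,\qquad Y=(\chi E-Z')+\Pi Z'-tG'+\sigma(1-\Pi)G' .
\]
The difference $\sigma X-Y=tLI+(1-\Pi)Z'-L\sigma A$ is orthogonal to $\mathcal E$. Hence $\EE[\sigma|X|^2]=\EE[Y:X]$, and so $\EE[\sigma|X|^2]\le t^{-1}\EE|Y|^2$. Since $LA\in\mathcal K$ and $E-LA=X-(1-\Pi)G'$, we get
\[
\EE\big[\chi\dist^2(E,\mathcal K)\big]\le Ct\,\EE|G'|^2+\frac Ct\,\EE\big[|\chi E-Z'|^2+|\Pi Z'|^2+|(1-\Pi)G'|^2\big].
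\]
The projection $\Pi$ does not depend on $\sigma$. We apply this inequality to all translates of $(\chi,G,Z)$ and integrate over the translation. Extend $\Pi$ by complex linearity and put $w(x)=e^{i\xi\cdot x}$. Plancherel's theorem for Hilbert space valued functions gives
\begin{equation}\label{integrated}
\int_\omega\dist^2(E,\mathcal K)\,dx\le Ct\|G\|^2+\frac Ct\|\chi E-Z'\|^2+\frac Ct\int H(\xi)\,d\xi,
\end{equation}
where
\[
H(\xi)=\EE\big|\Pi\big(\widehat Z'(\xi)\,w(x_N)\big)\big|^2+\EE\big|(1-\Pi)\big(\widehat G'(\xi)\,w(x_N)\big)\big|^2\le|\widehat Z|^2+|\widehat G|^2 .
\]

{\bf Third step: plane waves.} Let $R\ge4$. Call $\xi$ \emph{good} if $\tau_0|\xi|\ge1>\tau_N|\xi|$ and none of the numbers $\tau_l|\xi|$, $\tau_l|\xi'|$, $0\le l\le N$, lies in $(1/R,R)$. We claim that, for almost every good $\xi$,
\begin{equation}\label{good}
H(\xi)\le CR^{-1}\big(|\widehat G|^2+|\widehat Z|^2\big)+2q^2|\widehat Z_3|^2 .
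\end{equation}
There is $l<N$ with $\tau_l|\xi|\ge R$ and $\tau_{l+1}|\xi|\le1/R$. Thus $w(x_N)=w(x_l)+O(1/R)$, and the mean of $w$ over $Q_l$ is $O(1/R)$. After subtraction of this mean, $w(x_l)$ is a martingale difference at step $l$. Consequently, for $v\in\CC^2$,
\[
\Pi\big(v\,w(x_N)\big)=\big(\Pi_l(vw)\big)(x_l)+O(|v|/R),
\]
where $\Pi_l$ is the projection onto $\mathcal G(Q_l)$. Here and below, errors are measured in the root mean square norm.

Suppose first that $\tau_l|\xi'|\le1/R$. On $Q_l$, the wave $w$ is within $O(1/R)$ of a function of the vertical coordinate alone, so $\Pi_l(vw)=O(|v|/R)$. Since the columns of $\widehat G$ are parallel to $\xi$, we also have $|\widehat G'|\le R^{-2}|\widehat G|$. This gives (\ref{good}).

Otherwise $\tau_l|\xi'|\ge R$. Let $n=\xi'/|\xi'|$. Take a cutoff $\psi$ in the horizontal variables that vanishes on the lateral faces of $Q_l$, equals $1$ at distance more than $1/|\xi'|$ from them, and satisfies $0\le\psi\le1$ and $|\nabla\psi|\le|\xi'|$. The horizontal gradient of $\psi w/(i|\xi'|)$ belongs to $\mathcal G(Q_l)$ and equals $nw+O(R^{-1/2})$. Its rotation by a right angle is orthogonal to $\mathcal G(Q_l)$. Hence
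\[
\Pi_l(vw)=(v\cdot n)\,n\,w+O(|v|R^{-1/2}).
\]
The columns of $\widehat G'$ are parallel to $n$. Since $\dive Z=0$ and $|\xi|\le1/\tau_{l+1}\le q|\xi'|$, we have
\[
|n^T\widehat Z'|=\frac{|\xi_3|}{|\xi'|}\,|\widehat Z_3|\le q\,|\widehat Z_3| .
\]
This gives (\ref{good}) again.

{\bf Fourth step: averaging over the scales.} Let $N$ be even and $\tau_0=q^{N/2+s}$, with $s$ uniform in $(0,1)$. For fixed $\xi\ne0$ and large $N$, the probability that $\xi$ is not good is at most $4\log R/\log q$. We average (\ref{integrated}) over $s$ and let $N\to\infty$, using the integrable bound $H\le|\widehat G|^2+|\widehat Z|^2$. This yields
\begin{align*}
\int_\omega\dist^2(E,\mathcal K)\,dx&\le C\Big(t+\frac1{tR}+\frac{\log R}{t\log q}\Big)\big(\|G\|^2+\|Z\|^2\big)\\
&\quad+\frac Ct\big(\|\chi E-Z'\|^2+q^2\|Z_3\|^2\big).
\end{align*}
The theorem follows by choosing $t$ small, then $R$ large, and then $q$ large.
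\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} G. Alessandrini and V. Nesi, Univalent $\sigma$-harmonic mappings, \emph{Arch. Ration. Mech. Anal.} 158 (2001), 155--171.

\bibitem{Allaire} G. Allaire, \emph{Shape Optimization by the Homogenization Method}, Springer, 2002.

\bibitem{Beran} M. J. Beran, Use of the variational approach to determine bounds for the effective permittivity in random media, \emph{Nuovo Cimento} 38 (1965), 771--782.

\bibitem{BBFM} E. Beretta, E. Bonnetier, E. Francini and A. L. Mazzucato, An asymptotic formula for the displacement field in the presence of small anisotropic elastic inclusions, arXiv preprint, 2011.

\bibitem{Bergman} D. J. Bergman, Exactly solvable microscopic geometries and rigorous bounds for the complex dielectric constant of a two-component composite material, \emph{Phys. Rev. Lett.} 44 (1980), 1285--1287.

\bibitem{Bogdan} P. Bogdan, On fourteen problems in the theory of composites, arXiv:2611.29402, 2026.

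\bibitem{Bouchitte} G. Bouchitt\'e, Optimization of light structures: the vanishing mass conjecture, in \emph{Homogenization, 2001 (Naples)}, Gakk\=otosho, 2003.

\bibitem{BMN} M. Briane, G. W. Milton and V. Nesi, Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity, \emph{Arch. Ration. Mech. Anal.} 173 (2004), 133--150.

\bibitem{BN} M. Briane and V. Nesi, Is it wise to keep laminating?, \emph{ESAIM Control Optim. Calc. Var.} 10 (2004), 452--477.

\bibitem{CV} Y. Capdeboscq and M. S. Vogelius, A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction, \emph{M2AN Math. Model. Numer. Anal.} 37 (2003), 159--173.

\bibitem{DPR} G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016), 1017--1039.

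\bibitem{FM} G. A. Francfort and F. Murat, Homogenization and optimal bounds in linear elasticity, \emph{Arch. Ration. Mech. Anal.} 94 (1986), 307--334.

\bibitem{GP} K. Golden and G. Papanicolaou, Bounds for effective parameters of heterogeneous media by analytic continuation, \emph{Comm. Math. Phys.} 90 (1983), 473--491.

\bibitem{KMM} C. Kern, O. D. Miller and G. W. Milton, Tight bounds on the effective complex permittivity of isotropic composites and related problems, \emph{Phys. Rev. Applied} 14 (2020), 054068.

\bibitem{Miller} O. D. Miller et al., Fundamental limits to extinction by metallic nanoparticles, \emph{Phys. Rev. Lett.} 112 (2014), 123903.

\bibitem{Milton80} G. W. Milton, Bounds on the complex dielectric constant of a composite material, \emph{Appl. Phys. Lett.} 37 (1980), 300--302.

\bibitem{Milton81} G. W. Milton, Bounds on the complex permittivity of a two-component composite material, \emph{J. Appl. Phys.} 52 (1981), 5286--5293.

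\bibitem{MiltonBook} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{Milton17} G. W. Milton, Bounds on complex polarizabilities and a new perspective on scattering by a lossy inclusion, \emph{Phys. Rev. B} 96 (2017), 104206.

\bibitem{Muller} S. M\"uller, Rank-one convexity implies quasiconvexity on diagonal matrices, \emph{Int. Math. Res. Not.} (1999), 1087--1095.

\bibitem{Nesi} V. Nesi, Bounds on the effective conductivity of two-dimensional composites made of $n\ge3$ isotropic phases in prescribed volume fraction: the weighted translation method, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 125 (1995), 1219--1239.

\bibitem{Schulgasser} K. Schulgasser, Bounds on the conductivity of statistically isotropic polycrystals, \emph{J. Phys. C} 10 (1977), 407--417.

\bibitem{Tartar} L. Tartar, Estimations fines des coefficients homog\'en\'eis\'es, in \emph{Ennio De Giorgi Colloquium}, Pitman, 1985, 168--187.

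\end{thebibliography}

\end{document}
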